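\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff^{+}}
\DeclareMathOperator{\Emb}{Emb^{+}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\interior}{int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IOP}{IO_{n,b}^{P}}

\begin{document}

\title{Finite generation of the Torelli subgroups of $\Out(F_n)$ with boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
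\maketitle

\begin{abstract}
\noindent We give a short proof of Landgraf's theorem that the Torelli subgroups of $\Out(F_n)$ with boundary are finitely generated. When all boundary components are capped at once, the kernel is the image of a fibre product of free groups, and generators can be read off. We also recover Landgraf's Birman exact sequence and his computation of the abelianization. The same fibre products give a short proof of Magnus's theorem, which is the case of empty boundary.
\end{abstract}

\section{Introduction}

Let $F=F_n$ be a free group with basis $x_1,\ldots,x_n$, where $n\geq 1$, and let $H=\Z^n$ be its abelianization. The elements of $\Aut(F_n)$ and $\Out(F_n)$ that act trivially on $H$ form the Torelli subgroups $IA_n$ and $IO_n$, named after their counterparts in mapping class groups. Putman \cite{Putman} attached a Torelli group to any surface whose boundary components have been partitioned. Landgraf \cite{Landgraf} carried this construction over to $\Out(F_n)$ and proved that the resulting groups are finitely generated. Our purpose is to simplify the proof.

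\paragraph{Adding boundary components.} Let $M_n$ be the connected sum of $n$ copies of $S^1\times S^2$, and let $M_{n,b}$ be the result of removing $b$ open balls. Write $\Mod(M_{n,b})$ for the group of isotopy classes of orientation-preserving diffeomorphisms relative to the boundary. A \emph{sphere twist} is supported on a product $S^2\times[0,1]$, whose slices it rotates through one full turn about a fixed axis. Sphere twists generate a normal subgroup, and the quotient is denoted $\Out(F_{n,b})$; see \cite{HV,HW}. The notation is explained by the following result.

\begin{theorem}[Laudenbach \cite{Laudenbach}]\label{laudenbach}
The action on $\pi_1(M_n)=F_n$ gives an isomorphism $\Out(F_{n,0})\cong\Out(F_n)$.
\end{theorem}

\paragraph{Torelli subgroups.} A path can be made to cross the support of a sphere twist along its axis. Hence $\Out(F_{n,b})$ acts on homotopy classes of closed curves and of paths with endpoints on the boundary.

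\begin{definition}[Landgraf]
Let $P$ be a partition of the set of boundary components of $M_{n,b}$ into \emph{blocks}. Let $H_1^P\subset H_1(M_{n,b},\partial M_{n,b})$ be the span of the closed curves and of the arcs that join two components in the same block. Then $\IOP$ is the subgroup of $\Out(F_{n,b})$ acting trivially on $H_1^P$.
\end{definition}

\paragraph{Finite generation.} For $b=0$ this group is $IO_n$, whose generators are classical. We write $[u,v]=uvu^{-1}v^{-1}$ and compose maps from right to left. In describing an automorphism, we omit the basis elements that it fixes.

\begin{theorem}[Magnus \cite{Magnus}]\label{magnus}
The automorphisms
\[
M_{ij}\colon x_i\mapsto x_jx_ix_j^{-1},\qquad M_{ijk}\colon x_i\mapsto x_i[x_j,x_k],
\]
with distinct indices and $j<k$, generate $IA_n$. Their classes therefore generate $IO_n$.
\end{theorem}

Landgraf adds two kinds of generators that move the boundary. A \emph{$P$-drag} carries all the spheres of one block together around some $x_i$. A \emph{boundary commutator drag} carries one boundary sphere around some $[x_i,x_j]$ with $i<j$. The following is our main subject.

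\begin{maintheorem}[Landgraf]\label{main}
For all $n\geq 1$, all $b\geq 0$ and every partition $P$, the group $\IOP$ is finitely generated. More precisely, each Magnus generator of $IO_n$ lifts to $\IOP$, and any choice of lifts generates $\IOP$ together with the $P$-drags and the boundary commutator drags.
\end{maintheorem}

Choosing Landgraf's handle and commutator drags as the lifts shows that the generating set of \cite[Section~6]{Landgraf} generates.

The proof in \cite{Landgraf}, the only earlier one we know, is an induction on $b$. It first establishes Birman exact sequences for $\Mod(M_{n,b})$, for $\Out(F_{n,b})$ and for $\IOP$. The kernel in the last of these can be $[F,F]$, which is not finitely generated for $n\geq2$. That kernel is then handled by taking Tomaszewski's infinite free basis of $[F,F]$ and reaching each basis element with handle drags.

We cap all the boundary spheres at once. In dimension three, pushes of different spheres commute modulo sphere twists, and the kernel of $\IOP\to IO_n$ turns out to be the image of
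\[
K_P=\{(u_1,\ldots,u_b)\in F^b \mid \bar u_s=\bar u_t \text{ whenever $s$ and $t$ are in the same block}\},
\]
where $\bar u$ is the class of $u$ in $H$. This group is finitely generated simply because the $[x_i,x_j]$ normally generate $[F,F]$. So the proof needs no induction, no injectivity statement for pushing maps, and no basis of $[F,F]$. Like Landgraf's, it uses Theorems~\ref{laudenbach} and~\ref{magnus}.

Both ingredients are known separately. The sequence obtained by capping all the spheres in $\Out(F_{n,b})$ appears in \cite[Proposition~1.2]{CHKV}, following \cite{BF,HV}; we prove the part we need. The generators for a fibre product go back to Mihailova \cite{Mihailova}. Our contribution is to put the two together.

\paragraph{Birman exact sequence.} Landgraf's Birman sequence now becomes a statement about forgetting one coordinate of $K_P$.

\begin{maintheorem}[Landgraf]\label{birman}
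Let $b\geq1$ and $(n,b)\neq(1,1)$. Cap a boundary component $\partial$ with a ball, and let $P'$ be the partition that $P$ induces on the others. There is an exact sequence
\[
1\to L\to \IOP\to IO_{n,b-1}^{P'}\to 1
\]
in which $L$ acts by pushing $\partial$. Here $L=F$ if $\{\partial\}$ is a block of $P$, and $L=[F,F]$ otherwise. For $b\geq 2$ the sequence splits.
\end{maintheorem}

\paragraph{Magnus's theorem.} Since Theorem~\ref{main} contains the finite generation of $IO_n$, we also prove Theorem~\ref{magnus}. We keep Magnus's plan: show that his generators span a normal subgroup, and then identify the quotient from a presentation of the matrix group. Normality is usually checked by a list of conjugation formulas; see the appendices of \cite{BBM,DP}. Fibre products reduce this check to a single short computation. Topological proofs of the normal generation statement are given in \cite{BBM,DP,Landgraf}.

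\paragraph{Abelianization.} Our description also gives the abelianization directly, without the embedding into a larger $IA_m$ used in \cite{Landgraf}.

\begin{maintheorem}[Landgraf]\label{abelianization}
For $(n,b)\neq(1,0)$, the group $H_1(\IOP)$ is free abelian of rank
\[
R=n\binom n2+(b-|P|)\binom n2+(|P|-1)n.
\]
\end{maintheorem}

\noindent The excluded group $IO_1$ is trivial.

\paragraph{Outline.} Section~\ref{prelimsection} constructs the pushing map, Section~\ref{generatorssection} finds generators for $K_P$, and Section~\ref{fgsection} proves Theorem~\ref{main}. A reader who accepts Magnus's theorem needs nothing further for finite generation. We prove Theorem~\ref{birman} in Section~\ref{birmansection}, Magnus's theorem in Section~\ref{magnussection}, and Theorem~\ref{abelianization} in Section~\ref{abelsection}. Appendix~\ref{restrictionsection} proves the remaining main result of \cite{Landgraf}, the restriction theorem.

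\section{Preliminaries}\label{prelimsection}

Write $M=M_n$. Fix a closed ball $D\subset M$ and disjoint closed balls $B_1,\ldots,B_b$ in its interior, with union $B$. Our model of $M_{n,b}$ is $X=M\setminus\interior B$, with boundary spheres $\partial_s=\partial B_s$. We regard $P$ as a partition of $\{1,\ldots,b\}$, and write $s\sim t$ when $s$ and $t$ share a block.

\paragraph{Labels.} Place the basepoint in the simply connected set $D\cap X$. A path in $X$ with endpoints in $D\cap X$ then determines an element of $\pi_1(X)=\pi_1(M)=F$, which we call its \emph{label}. Let $a_{st}$ be a path in $D\cap X$ from $\partial_s$ to $\partial_t$; its label is $1$. Since $H_1(\partial X)=0$, the group $H=H_1(X)$ embeds in $H_1(X,\partial X)$. A path from $\partial_s$ to $\partial_t$ with label $w$ has class $\bar w+[a_{st}]$. Therefore
\begin{equation}\label{span}
H_1^P \text{ is spanned by $H$ and the classes $[a_{st}]$ with $s\sim t$.}
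\end{equation}

\paragraph{Pushing the boundary.} Extending diffeomorphisms by the identity over $B$ gives a map $c\colon\Out(F_{n,b})\to\Out(F_n)$.

\begin{lemma}\label{push}
There is an exact sequence
\[
F^b\xrightarrow{\ \Push\ }\Out(F_{n,b})\xrightarrow{\ c\ }\Out(F_n)\to1.
\]
On labels of paths from $\partial_s$ to $\partial_t$, the element $\Push(u_1,\ldots,u_b)$ acts by
\begin{equation}\label{action}
w\mapsto u_s\,w\,u_t^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By the isotopy extension theorem \cite{Palais}, restriction to $B$ is a fibration $\Diff(M)\to\Emb(B,M)$ over the space of orientation-preserving embeddings. The group of components of the fibre is $\Mod(X)$. The base is homotopy equivalent to the space of $b$ positive frames at distinct points of $M$. Since $M$ is parallelizable and the diagonals of $M^b$ have codimension three, this space is connected with fundamental group $F^b\times(\Z/2)^b$. We obtain an exact sequence
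\[
F^b\times(\Z/2)^b\to\Mod(X)\to\Mod(M)\to1.
\]
The $s$-th factor $\Z/2$ rotates $B_s$ once, so it maps to the twist about $\partial_s$. Every sphere in $M$ can be isotoped off $B$, so every sphere twist of $M$ comes from one of $X$. Dividing by sphere twists therefore preserves exactness, and Theorem~\ref{laudenbach} gives the stated sequence.

Explicitly, $\Push(u)$ is the final map $h_1$ of an isotopy $h_\lambda$ of $M$ that starts at the identity and carries each $B_s$ around $u_s^{-1}$. (The inverse makes $\Push$ a homomorphism for our order of composition.) If $\gamma$ runs from $\partial_s$ to $\partial_t$, the endpoints of the homotopy $h_\lambda\circ\gamma$ trace out $u_s^{-1}$ and $u_t^{-1}$. This proves \eqref{action}.
\end{proof}

\section{Generators}\label{generatorssection}

For $p\subset\{1,\ldots,b\}$ and $w\in F$, let $\Delta_p(w)\in F^b$ have $w$ in the coordinates belonging to $p$ and $1$ elsewhere. We abbreviate $\Delta_{\{s\}}$ to $\Delta_s$, and call the least element of a block its \emph{leader}.

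\begin{lemma}[Mihailova]\label{fibre}
The group $K_P$ is generated by the elements $\Delta_p(x_i)$ with $p\in P$, together with the elements $\Delta_s([x_i,x_j])$ with $i<j$ and $s$ not a leader.
\end{lemma}

\begin{proof}
These elements generate a subgroup $K\subset K_P$, which contains $\Delta_p(F)$ for every block $p$. If $s\in p$ is not the leader and $w\in F$, then $K$ also contains
\[
\Delta_p(w)\,\Delta_s([x_i,x_j])\,\Delta_p(w)^{-1}=\Delta_s(w[x_i,x_j]w^{-1}).
\]
Hence it contains $\Delta_s([F,F])$. Given $u\in K_P$, multiply by elements of the groups $\Delta_p(F)$ to make the coordinate of each leader trivial. All other coordinates then lie in $[F,F]$, so $u\in K$.
\end{proof}

\paragraph{Drags.} By the description of $\Push$ above, the $P$-drags are the elements $\Push(\Delta_p(x_i))^{-1}$, and the boundary commutator drags are the elements $\Push(\Delta_s([x_i,x_j]))^{-1}$. Lemma~\ref{fibre} shows that together they generate $\Push(K_P)$.

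\section{Finite generation}\label{fgsection}

\begin{proposition}\label{sequence}
The sequence of Lemma~\ref{push} restricts to an exact sequence
\[
K_P\xrightarrow{\ \Push\ }\IOP\xrightarrow{\ c\ }IO_n\to1.
\]
Every element of $IO_n$ has a lift to $\IOP$ that fixes $D\cap X$ pointwise.
\end{proposition}

\begin{proof}
Since $H\subset H_1^P$, the map $c$ takes $\IOP$ into $IO_n$. By Lemma~\ref{push} applied to the single ball $D$, each element of $IO_n$ is represented by a diffeomorphism of $M$ that fixes $D$ pointwise. Its restriction to $X$ fixes $H$ and every $a_{st}$, so it lies in $\IOP$ by \eqref{span}.

By \eqref{action}, the element $\Push(u)$ fixes $H$ and sends $[a_{st}]$ to $[a_{st}]+\bar u_s-\bar u_t$. By \eqref{span}, it lies in $\IOP$ exactly when $u\in K_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{sequence}, the group $\IOP$ has normal subgroup $\Push(K_P)$ with quotient $IO_n$. The subgroup is generated by the $P$-drags and boundary commutator drags (Lemma~\ref{fibre}), and the quotient by the Magnus generators (Theorem~\ref{magnus}).
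\end{proof}

Landgraf's handle drags carry the $i$-th summand $S^1\times S^2$ around $x_j$, and his commutator drags carry one end of the $i$-th handle around $[x_j,x_k]$. They can be performed away from $D$ and act trivially on $H$, so they lie in $\IOP$ by \eqref{span}. The automorphisms they induce include every $M_{ij}$ and every $M_{ijk}^{-1}$, so they supply the lifts in Theorem~\ref{main}.

\section{Birman exact sequence}\label{birmansection}

We first find the kernel of $\Push$. Let $Z_b\subset F^b$ be the diagonal copy of the centre of $F$, which is trivial unless $n=1$. If $\Push(u)=1$, then $u_swu_t^{-1}=w$ for all $s$, $t$ and $w$, so $u\in Z_b$. Conversely, when $n=1$, rotating the circle factor of $S^1\times S^2$ is a loop in $\Diff(M)$ that carries every ball once around $x_1$, so $\Push(Z_b)=1$. Proposition~\ref{sequence} thus becomes
\begin{equation}\label{ses}
1\to K_P/Z_b\to\IOP\to IO_n\to1.
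\end{equation}

\begin{proof}[Proof of Theorem \ref{birman}]
Take $\partial=\partial_b$. The capping map $\iota_*$ sends $\Push(u_1,\ldots,u_b)$ to $\Push(u_1,\ldots,u_{b-1})$, and it preserves the lifts constructed in Proposition~\ref{sequence}. So it maps \eqref{ses} to the corresponding sequence for $P'$, inducing the identity on $IO_n$. The projection $K_P\to K_{P'}$ is onto with kernel $\Delta_b(L)$. Since $(n,b)\neq(1,1)$, it takes $Z_b$ isomorphically onto $Z_{b-1}$. Hence $K_P/Z_b\to K_{P'}/Z_{b-1}$ is onto with kernel $L$, and the same follows for $\IOP\to IO_{n,b-1}^{P'}$.

Suppose $b\geq2$. Choose $t<b$, with $t\sim b$ if possible. Replace $B_t$ and $B_b$ by one ball in $\interior D$ that contains both in its interior and misses the other $B_s$. This gives a copy $X'\subset X$ of $M_{n,b-1}$, and extension by the identity gives $\sigma\colon\Out(F_{n,b-1})\to\Out(F_{n,b})$. It is a section of $\iota_*$, because $X\cup B_b$ is $X'$ with a collar attached. It preserves the lifts of Proposition~\ref{sequence} and sends $\Push(u)$ to $\Push(u,u_t)$. Since $(u,u_t)\in K_P$ for $u\in K_{P'}$, it takes $IO_{n,b-1}^{P'}$ into $\IOP$.
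\end{proof}

\section{Proof of Magnus's theorem}\label{magnussection}

Of the preceding results, this section uses only Lemma~\ref{fibre}. As $IA_1$ is trivial, assume $n\geq2$. A \emph{Nielsen move} is an automorphism $x_i\mapsto x_j^{\pm1}x_i$ or $x_i\mapsto x_ix_j^{\pm1}$ with $i\neq j$. Any two Nielsen moves are conjugate under the group $W$ of signed permutations of the basis. We use two classical facts.
\begin{itemize}
\item The Nielsen moves generate the preimage $\SAut(F)$ of $\SL_n(\Z)$ in $\Aut(F)$ (Nielsen; see \cite{Gersten}).
\item For $n\geq3$, the group $\SL_n(\Z)$ is presented by the elementary matrices $e_{ij}$ and the relations
\begin{gather*}
[e_{ij},e_{kl}]=1\quad(i\neq l,\ j\neq k),\qquad [e_{ij},e_{jl}]=e_{il}\quad(i\neq l),\\
(e_{12}e_{21}^{-1}e_{12})^4=1.
\end{gather*}
For $n=2$, the commutator relations are replaced by $e_{12}e_{21}^{-1}e_{12}=e_{21}^{-1}e_{12}e_{21}^{-1}$. See \cite[\S10]{Milnor}.
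\end{itemize}

\paragraph{Moving one generator.} Let $F^{(i)}=\langle x_j\mid j\neq i\rangle$. Sending $(u,v)$ to the automorphism $x_i\mapsto u^{-1}x_iv$ defines a homomorphism $F^{(i)}\times F^{(i)}\to\Aut(F)$; call its image $E_i$. Directly from the definition,
\begin{equation}\label{normalizes}
\text{an automorphism that fixes $x_i$ and preserves $F^{(i)}$ normalizes $E_i$.}
\end{equation}
The pair $(u,v)$ gives an element of $IA_n$ exactly when $\bar u=\bar v$. Lemma~\ref{fibre}, applied to $F^{(i)}$ and one block of size two, shows that $E_i\cap IA_n$ is generated by the $M_{ij}$ and $M_{ijk}$. So the group generated by all the Magnus generators is
\[
G=\langle E_1\cap IA_n,\ldots,E_n\cap IA_n\rangle.
\]
In particular $W$ normalizes $G$. It also normalizes the subgroup $C$ generated by all the $M_{ij}$.

\begin{lemma}\label{normal}
The group $G$ is normal in $\SAut(F)$.
\end{lemma}

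\begin{proof}
Let $T$ be the move $x_1\mapsto x_2x_1$. Its $W$-conjugates include all Nielsen moves and their inverses, so it suffices to show that $TgT^{-1}\in G$ for each Magnus generator $g$. There are four cases.
\begin{enumerate}[(a)]
\item Suppose $g\in E_i$ with $i\neq2$. Then $T$ normalizes $E_i$, either because $T\in E_1$ or by \eqref{normalizes}. So $TgT^{-1}\in E_i\cap IA_n$.

\item Suppose $g=M_{2k}$ or $g=M_{2kl}$ with $k,l\geq3$. Then $g$ normalizes $E_1$ by \eqref{normalizes}, so $[T,g]\in E_1\cap IA_n$.

\item Suppose $g=M_{21}$. The group $C_{ij}=\langle M_{ij},M_{ji}\rangle$ consists of the inner automorphisms of $\langle x_i,x_j\rangle$, extended by the identity on the other basis elements. It is therefore normalized by every Nielsen move that involves only $x_i$ and $x_j$. So $TgT^{-1}\in C_{12}$.
\end{enumerate}
These cases cover every $M_{ij}$. Conjugating by $W$, we conclude that
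\begin{equation}\label{conjC}
SCS^{-1}\subset G\quad\text{for every Nielsen move $S$.}
\end{equation}
\begin{enumerate}
\item[(d)] Suppose $g=M_{21k}$ with $k\geq3$. Consider the commuting moves $S_1\colon x_1\mapsto x_k^{-1}x_1$ and $S_2\colon x_2\mapsto x_2x_k$. Evaluating on the basis gives
\[
g=[M_{k1},S_2],\qquad TM_{k1}T^{-1}=M_{k1}M_{k2},\qquad TS_2T^{-1}=S_1S_2.
\]
Thus $TgT^{-1}=[M_{k1}M_{k2},S_1S_2]$, and it suffices to see that $S_1S_2$ conjugates $M_{k1}$ and $M_{k2}$ into $G$. Now $S_1$ conjugates $M_{k1}$ into $C_{1k}\subset C$, and $S_2$ conjugates the result into $G$ by \eqref{conjC}. For $M_{k2}$, apply $S_2$ first and $S_1$ second.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{magnus}]
Let $t_{ij}\in E_j$ be the move $x_j\mapsto x_jx_i$, whose matrix is $e_{ij}$. Two elements of $E_j$ with the same matrix agree modulo $G$, so the $t_{ij}$ generate $\SAut(F)/G$. We check that they satisfy the relations of $\SL_n(\Z)$ there.

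If $i\neq l$, then $t_{ij}$ normalizes $E_l$, either because $j=l$ or by \eqref{normalizes}. Hence the relators $[t_{ij},t_{kl}]$ and $[t_{ij},t_{jl}]t_{il}^{-1}$ lie in $E_l$. Their matrices are trivial, so they lie in $G$.

Next put $\alpha=t_{12}$ and $\beta=t_{21}^{-1}$. Modulo $G$ these agree with $\alpha'\colon x_2\mapsto x_1x_2$ and $\beta'\colon x_1\mapsto x_2^{-1}x_1$. The product $\alpha\beta$ sends $(x_1,x_2)$ to $(x_2^{-1},x_2x_1)$. So $\alpha\beta\alpha'$ and $\beta'\alpha\beta$ both equal the automorphism $(x_1,x_2)\mapsto(x_2^{-1},x_1)$, which has order four. This gives the remaining relations.

Thus $e_{ij}\mapsto t_{ij}$ defines an inverse to the map $\SAut(F)/G\to\SL_n(\Z)$, and $G=IA_n$.
\end{proof}

\section{Computing the abelianization}\label{abelsection}

As in \cite{Landgraf}, we find $R$ generators and a homomorphism that takes them to a basis of $\Z^R$. This forces the abelianization to be $\Z^R$.

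\paragraph{The Johnson homomorphism.} Let $\rho\colon[F,F]\to\wedge^2H$ be the standard homomorphism with $\rho([u,v])=\bar u\wedge\bar v$. It is invariant under $IA_n$, and in particular under conjugation. It follows that $\tau(\phi)(\bar w)=\rho(\phi(w)w^{-1})$ defines a homomorphism $\tau\colon IA_n\to\Hom(H,\wedge^2H)$. The map $\tau(M_{ij})$ sends $\bar x_i$ to $\bar x_j\wedge\bar x_i$, the map $\tau(M_{ijk})$ sends $\bar x_i$ to $\bar x_j\wedge\bar x_k$, and both kill the other basis vectors. So $\tau$ takes the $n\binom n2$ Magnus generators to a basis, and they form a basis of $H_1(IA_n)$. This computation goes back to Andreadakis and Bachmuth; see \cite[Section~8]{Landgraf}.

\begin{proof}[Proof of Theorem \ref{abelianization}]
Conjugation by $x_j$ is the product $\prod_{i\neq j}M_{ij}$. For $n\geq2$, the group $H_1(IO_n)$ is therefore obtained from $H_1(IA_n)$ by killing the sums of $n$ disjoint nonempty sets of basis elements. This settles the case $b=0$, so assume $b\geq1$.

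For each Magnus generator $m$, choose a lift $\widetilde m$ that fixes $D$ pointwise. By pushing $D$ if necessary, we may assume that $\widetilde m$ acts on labels by exactly $m$. The product $\prod_{i\neq j}\widetilde M_{ij}$ lies in $\ker c$, so it equals some $\Push(u)$. It conjugates all labels by $x_j$, so \eqref{action} shows that $u$ agrees with $(x_j,\ldots,x_j)$ modulo $Z_b$. Hence
\[
\prod_{i\neq j}\widetilde M_{ij}=\prod_{p\in P}\Push(\Delta_p(x_j)),
\]
and the $P$-drags of the block containing $1$ are redundant. By Lemma~\ref{fibre} and Proposition~\ref{sequence}, the following $R$ elements generate $\IOP$:
\[
\widetilde m,\qquad \Push(\Delta_p(x_i))\ \ (1\notin p),\qquad \Push(\Delta_s([x_i,x_j]))\ \ (i<j,\ s\text{ not a leader}).
\]

For $f\in\IOP$, let $\phi_f\in IA_n$ be its action on labels of loops based on $\partial_1$, and let $u_s(f)$ be the label of $f(a_{s1})$. Then $\phi_{fg}=\phi_f\phi_g$ and $u_s(fg)=u_s(f)\,\phi_f(u_s(g))$. If $s$ is not a leader and $r$ is the leader of its block, put $v_s(f)=u_s(f)u_r(f)^{-1}$. This is the label of $f(a_{sr})$, so it lies in $[F,F]$, and
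\[
v_s(fg)=u_s(f)\,\phi_f(v_s(g))\,u_s(f)^{-1}\cdot v_s(f).
\]
Consequently each of
\[
\tau(\phi_f),\qquad \overline{u_r(f)}\ \ (r\neq1\text{ a leader}),\qquad \rho(v_s(f))\ \ (s\text{ not a leader})
\]
is additive in $f$. Together they define a homomorphism
\[
\IOP\to\Hom(H,\wedge^2H)\oplus H^{|P|-1}\oplus(\wedge^2H)^{b-|P|}\cong\Z^R.
\]
For $f=\widetilde m$ we have $\phi_f=m$ and $u_s(f)=1$. For $f=\Push(u)$ with $u_1=1$ we have $\phi_f=1$ and $u_s(f)=u_s$. So the three families of generators map to bases of the three summands.
\end{proof}

\appendix
\section{Restriction theorem}\label{restrictionsection}

The following result explains the definition of $\IOP$. It is not used above.

\begin{theorem}[Landgraf]
Embed $X=M_{n,b}$ in $M_m$, and let $N=M_m\setminus\interior X$. Partition the boundary spheres of $X$ according to the components of $N$ that contain them, and call this partition $P$. Then $\IOP$ is the preimage of $IO_m$ under the map $\Out(F_{n,b})\to\Out(F_m)$ that extends by the identity.
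\end{theorem}

\begin{proof}
Consider the natural maps
\[
H_1(X)\xrightarrow{\ i\ }H_1(M_m)\xrightarrow{\ r\ }H_1(M_m,N)=H_1(X,\partial X).
\]
The composite $ri$ is injective, and hence so is $i$. The image of $r$ consists of the classes whose boundary vanishes in $H_0(N)$, so it equals $H_1^P$. A diffeomorphism $f$ of $X$ fixing the boundary defines $v\colon H_1(X,\partial X)\to H_1(X)$ by $v[z]=[f(z)-z]$. Then $f$ acts on $H_1^P$ by $1+riv$, and its extension acts on $H_1(M_m)$ by $1+ivr$. Each of these is the identity exactly when $v$ vanishes on $H_1^P$.
\end{proof}

\end{document}
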